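\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lup}{L^{\mathrm{up}}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dT}{d^{\mathrm v,\T}}
\DeclareMathOperator{\shdef}{shdef}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Shifted complexes and compound matrices]
{Shifted Complexes and Compound Matrices: The Duval--Reiner Equality via One Determinant}
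\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a finite pure simplicial complex of dimension $k\ge1$. Gupta proved that the nonzero
eigenvalues $\lambda_r$ of $\Lup_{k-1}(K)$ are the parts $\dT_r$ of the conjugate vertex-degree
partition exactly when $K$ is isomorphic to a shifted complex. His proof quotes the
Duval--Reiner theorem for one of the two implications. We obtain both implications at once, with
no induction, from the Cholesky factorization of $I+tJ$, where $J$ is the all-ones matrix. The
argument shows that
\[
  \prod_r(1+t\lambda_r)\ \ge\ \prod_r\bigl(1+t\,\dT_r\bigr)\qquad(t>0),
\]
and that equality for a single $t$ characterizes shifted complexes. Gupta's formula for the gap
between the second power sums is read off at order $t^2$.

We also give a short proof of his bound $\lambda_2(\Lup_{k-1}(K))\ge d_2(K)+k-1$, where $d_2(K)$
is the second largest upper degree of a ridge and $K$ has at least two facets.
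\end{abstract}

\maketitle

\section{Introduction}

The Laplacian spectrum of a threshold graph is the conjugate of its degree sequence, and no
other graph has this property~\cite{Merris}. For a $k$-dimensional simplicial complex $K$, the
corresponding operator is the up-Laplacian $\Lup_{k-1}(K)$, and shifted complexes take the place
of threshold graphs. Gupta~\cite{Gupta} recently extended the characterization to this setting.
The purpose of this paper is to give a simpler proof of his theorem, using only elementary linear
algebra. The same description of the Laplacian also shortens the proof of his bound on the
second largest eigenvalue.

\smallskip
\noindent\emph{The equality case of the Duval--Reiner conjecture.}
For a pure complex $K$, denote by $\lambda(K)$ the nonzero spectrum of $\Lup_{k-1}(K)$ and by
${d^{\mathrm v}(K)}^{\T}$ the conjugate of the partition formed by the vertex degrees. Duval and
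Reiner~\cite[Conjecture~1.2]{DuvalReiner} predicted that the second sequence majorizes the
first, and that
\begin{equation}\label{eq:main}
  \lambda(K)={d^{\mathrm v}(K)}^{\T}
  \quad\Longleftrightarrow\quad
  K\text{ is isomorphic to a shifted complex}.
\end{equation}
Majorization holds for graphs~\cite{Bai} and fails for every $k\ge2$~\cite{Huang,ZhangSongFan}.
The equivalence~\eqref{eq:main} is Gupta's theorem~\cite[Theorem~3.12]{Gupta}.

The existing proof has two unrelated parts. The implication from left to right is an elementary
count in~\cite{Gupta}: the second power sums of the two sequences differ by twice the number of
failed elementary shifts of facets. The implication from right to left is the harder one, since
it determines an entire spectrum. It is the theorem of Duval and
Reiner~\cite[Theorem~1.1]{DuvalReiner}, which~\cite{Gupta} quotes. Both its original proof and
the proof of its weighted extension~\cite{DKM} are inductions, based on a recursion for the
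spectrum of a near-cone in terms of the spectra of a link and a deletion.

We replace both parts by a single identity. For $t>0$, we construct a matrix $Z$ that vanishes
exactly when $K$ is shifted and satisfies
\[
  \prod_r\bigl(1+t\lambda_r(K)\bigr)=\det(I+Z^{\T}Z)\,\prod_r\bigl(1+t\,\dT_r(K)\bigr).
\]
The reason is that the left side is a principal minor of a compound matrix of $I+tJ$. The
Cholesky factor of $I+tJ$ is triangular, so it can only move vertices downward, and its squared
diagonal entries telescope to give the conjugate partition. Both implications
in~\eqref{eq:main} follow immediately, and Gupta's count is the term of order $t^2$. The details
are in Section~\ref{sec:shifted}. No result of~\cite{DuvalReiner} or~\cite{Gupta} is assumed.

Several ingredients have precedents. Compound matrices and shifted families appear together in
Kalai's exterior algebraic shifting (see~\cite{BjornerKalai}), and it is well known that
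triangular matrices preserve the span of a shifted family. Evaluating the determinant of a
compound by triangularization is a standard proof of the Sylvester--Franke theorem.
Lew~\cite{Lew} applied additive compounds to simplicial Laplacians, and Klee and
Stamps~\cite{KleeStamps} derived the spectrum of a threshold graph from a rank-one perturbation
of its Laplacian. We have not found the identity above in the literature.

\smallskip
\noindent\emph{The second largest eigenvalue.}
Gupta~\cite[Theorem~5.1]{Gupta} also extended the graph inequality $\lambda_2\ge d_2$ of Li and
Pan~\cite{LiPan}. He showed that a complex with at least two facets satisfies
\[
  \lambda_2\bigl(\Lup_{k-1}(K)\bigr)\ge d_2(K)+k-1 .
\]
His proof passes to a subcomplex formed from the stars of two ridges, reorients it, and examines
each way in which the two stars can meet. In Section~\ref{sec:second} we keep his idea of testing
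on two such stars, but bound their interaction by one estimate that does not depend on their
relative position. The remaining topic of~\cite{Gupta}, equality in the lower bound for the
largest eigenvalue, is independent of these two results and is not treated here.

\section{Preliminaries}

Let $K$ be a simplicial complex of dimension $k\ge1$ on $[n]=\{1,\dots,n\}$. Its faces with $k+1$
vertices are called \emph{facets} and form the family $K_k$. Its faces with $k$ vertices are
called \emph{ridges}. The complex is \emph{pure} if each face lies in a facet. A \emph{nonfacet}
is a $(k+1)$-subset of $[n]$ outside $K_k$. We list the elements of $(k+1)$-sets as
$F=\{f_0<\dots<f_k\}$ and $G=\{g_0<\dots<g_k\}$, and $A[F,G]$ is the submatrix of $A$ with rows
$F$ and columns $G$.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and put $\ones=e_1+\dots+e_n$ and
$J=\ones\ones^{\T}$. For $\sigma=\{v_0<\dots<v_m\}$ write
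$e_\sigma=e_{v_0}\wedge\dots\wedge e_{v_m}$, with $e_\varnothing=1$. These vectors are an
orthonormal basis of the exterior algebra of $\R^n$, on which the boundary operator acts by
\[
  \partial e_\sigma=\sum_{s=0}^{m}(-1)^s e_{\sigma\setminus\{v_s\}} .
\]
If $B$ is the matrix of $\partial$ with columns indexed by facets and rows by ridges, then
$\Lup_{k-1}(K)=BB^{\T}$. We write $\lambda(K)=(\lambda_1(K)\ge\lambda_2(K)\ge\cdots)$ for its
nonzero eigenvalues, with multiplicity. They do not depend on the labeling of the vertices, and
they are also the nonzero eigenvalues of $M=B^{\T}B$.

Since $e_{v_s}\wedge e_{\sigma\setminus\{v_s\}}=(-1)^se_\sigma$, the adjoint of $\partial$ is
$z\mapsto\ones\wedge z$. Therefore
\begin{equation}\label{eq:M}
  M_{F,G}=\langle\partial e_F,\partial e_G\rangle=\langle e_F,\ \ones\wedge\partial e_G\rangle
  \qquad(F,G\in K_k).
\end{equation}

The \emph{compound} $C(A)$ of an $n\times n$ matrix $A$ is indexed by all $(k+1)$-subsets of
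$[n]$ and has entries
\begin{equation}\label{eq:compound}
  C(A)_{F,G}=\det A[F,G]=\langle e_F,\ Ae_{g_0}\wedge\dots\wedge Ae_{g_k}\rangle .
\end{equation}
The Cauchy--Binet formula states that $C(A^{\T}A)=C(A)^{\T}C(A)$;
see~\cite[Section~0.8]{HornJohnson}.

\begin{lemma}\label{lem:compound}
The principal submatrix of $C(I+tJ)$ indexed by $K_k$ is $I+tM$.
\end{lemma}

\begin{proof}
Because $\ones\wedge\ones=0$, we have
$(e_{g_0}+t\ones)\wedge\dots\wedge(e_{g_k}+t\ones)=e_G+t\,\ones\wedge\partial e_G$.
Now compare~\eqref{eq:M} with~\eqref{eq:compound}.
\end{proof}

\begin{lemma}\label{lem:cholesky}
Let $t>0$ and $c_i=1+it$. Then $I+tJ=R^{\T}R$, where $R$ is upper triangular with
\[
  R_{ii}=\sqrt{\frac{c_i}{c_{i-1}}},\qquad R_{ij}=\frac{t}{\sqrt{c_{i-1}c_i}}\quad(i<j).
\]
\end{lemma}

\begin{proof}
For $i\le j$,
\[
  \sum_{h<i}R_{hi}R_{hj}+R_{ii}R_{ij}
  =\sum_{h=1}^{i-1}\Bigl(\frac{t}{c_{h-1}}-\frac{t}{c_h}\Bigr)+\frac{t}{c_{i-1}}+\delta_{ij}
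  =t+\delta_{ij}. \qedhere
\]
\end{proof}

\section{Shifted complexes and a determinant characterization}\label{sec:shifted}

In this section $K$ is pure. The \emph{degree} $a_i$ of a vertex $i$ is the number of facets
containing it. The conjugate partition ${d^{\mathrm v}(K)}^{\T}$ has the parts
$\dT_r(K)=|\{i:a_i\ge r\}|$ for $1\le r\le\max_i a_i$.

\begin{definition}[Shifts and shifted complexes]
An \emph{elementary shift} of a set $G$ is a set $(G\setminus\{j\})\cup\{i\}$ with $i<j$,
$j\in G$ and $i\notin G$. It is a \emph{unit shift} if $i=j-1$. The complex $K$ is \emph{shifted}
if all elementary shifts of its faces are faces.
\end{definition}

We recall the usual reformulations. By purity only facets need to be tested, since a shift of a
subset of a facet $G$ lies in $G$ or in a shift of $G$. Write $F\le G$ if $f_s\le g_s$ for all
$s$. Every elementary shift $F$ of $G$ satisfies $F\le G$. In the other direction, any $F\le G$
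is reached from $G$ by unit shifts: repeatedly lower by one the first $g_s$ that exceeds $f_s$.
Hence $K$ is shifted if and only if $K_k$ is closed downward under $\le$, and also if and only if
$K_k$ is closed under unit shifts. Finally, a shifted complex has $a_1\ge\dots\ge a_n$. Indeed,
for $i<j$, shifting injects the facets that contain $j$ but not $i$ into those that contain $i$
but not $j$.

\begin{theorem}[Determinant inequality]\label{thm:det}
Label the vertices so that $a_1\ge\dots\ge a_n$, and fix $t>0$. Then
\[
  \prod_r\bigl(1+t\lambda_r(K)\bigr)\ \ge\ \prod_r\bigl(1+t\,\dT_r(K)\bigr),
\]
with equality if and only if $K$ is shifted in this labeling.
\end{theorem}

\begin{proof}
Let $W=C(R)$, with $R$ as in Lemma~\ref{lem:cholesky}. The entries of $R$ vanish below the
diagonal and are positive elsewhere. This has two consequences.
\begin{enumerate}
\item[(a)] $W_{F,G}=0$ unless $F\le G$. For if $f_s>g_s$, then the last $k-s+1$ rows of $R[F,G]$
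are supported in its last $k-s$ columns.
\item[(b)] If $F$ is $G$ or a unit shift of $G$, then $W_{F,G}=\prod_s R_{f_s,g_s}>0$. For then
$f_0\le g_0<f_1\le g_1<\cdots$, so $R[F,G]$ is upper triangular with positive diagonal.
\end{enumerate}

Take the columns of $W$ indexed by facets. Let $X$ consist of their rows indexed by facets, and
$Y$ of their rows indexed by nonfacets, if there are any. By Lemmas~\ref{lem:compound}
and~\ref{lem:cholesky} and the Cauchy--Binet formula,
\[
  I+tM=X^{\T}X+Y^{\T}Y .
\]
If $K$ is shifted, then $Y=0$ by~(a). If it is not, some unit shift of a facet is a nonfacet, and
$Y\ne0$ by~(b).

By~(a), $X$ is triangular when the facets are listed lexicographically, and~(b) gives its
diagonal. Since $a_i\ge r$ exactly when $i\le\dT_r(K)$,
\[
  (\det X)^2=\prod_{G\in K_k}\prod_{i\in G}R_{ii}^2
  =\prod_{i=1}^n\Bigl(\frac{c_i}{c_{i-1}}\Bigr)^{a_i}
  =\prod_r\prod_{i=1}^{\dT_r(K)}\frac{c_i}{c_{i-1}}
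  =\prod_r\bigl(1+t\,\dT_r(K)\bigr).
\]
Put $Z=YX^{-1}$, so that $I+tM=X^{\T}(I+Z^{\T}Z)X$. Taking determinants gives
\begin{equation}\label{eq:identity}
  \prod_r\bigl(1+t\lambda_r(K)\bigr)=\det(I+Z^{\T}Z)\,\prod_r\bigl(1+t\,\dT_r(K)\bigr).
\end{equation}
As $Z^{\T}Z$ is positive semidefinite, $\det(I+Z^{\T}Z)\ge1$, with equality exactly when $Z=0$,
that is, when $Y=0$.
\end{proof}

\begin{theorem}[Duval--Reiner~\cite{DuvalReiner}, Gupta~\cite{Gupta}]\label{thm:equality}
A finite pure complex $K$ of dimension $k\ge1$ satisfies $\lambda(K)={d^{\mathrm v}(K)}^{\T}$
exactly when it is isomorphic to a shifted complex. In that case it is shifted in every labeling
with $a_1\ge\dots\ge a_n$.
\end{theorem}

\begin{proof}
If the two sequences agree, then equality holds in Theorem~\ref{thm:det}, so $K$ is shifted in
every such labeling. Conversely, a shifted labeling has nonincreasing degrees, so the two
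products in Theorem~\ref{thm:det} agree for all $t>0$. They are then the same polynomial in $t$,
and their roots $-1/\lambda_r(K)$ and $-1/\dT_r(K)$ agree with multiplicity.
\end{proof}

This completes the proof of~\eqref{eq:main}. The second-moment refinement
in~\cite[Theorems~3.9 and~3.10]{Gupta} is also contained in~\eqref{eq:identity}. Following that
paper, let $\shdef(K)$ be the number of \emph{failed shifts}, that is, of pairs $(F,G)$ in which
$G$ is a facet and the nonfacet $F$ is an elementary shift of $G$.

\begin{corollary}[Gupta's defect formula]\label{cor:defect}
If $a_1\ge\dots\ge a_n$, then
\[
  \sum_r\dT_r(K)^2-\sum_r\lambda_r(K)^2=2\shdef(K).
\]
In particular the left side is nonnegative, and it vanishes exactly when $K$ is isomorphic to a
shifted complex.
\end{corollary}

\begin{proof}
As $t\to0^+$ we have $R_{ii}=1+O(t)$ and $R_{ij}=t+O(t^2)$ for $i<j$. Expanding
$Re_{g_0}\wedge\dots\wedge Re_{g_k}$ shows that $W=I+O(t)$. It also shows that an off-diagonal
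entry $W_{F,G}$ is $\pm t+O(t^2)$ if $F$ is an elementary shift of $G$, and is $O(t^2)$
otherwise. Hence $Z=tE+O(t^2)$, where $E$ has an entry $\pm1$ for each failed shift and zeros
elsewhere. Consequently
\[
  \log\det(I+Z^{\T}Z)=t^2\tr(E^{\T}E)+O(t^3)=t^2\shdef(K)+O(t^3).
\]
Take logarithms in~\eqref{eq:identity} and compare the coefficients of $t^2$. The last assertion
holds because $\shdef(K)=0$ means that the labeling is shifted, and every shifted labeling has
nonincreasing degrees.
\end{proof}

\begin{example}
The path with edges $12$, $13$, $24$ has $\lambda(K)=(2+\sqrt2,\,2,\,2-\sqrt2)$ and
${d^{\mathrm v}(K)}^{\T}=(4,2)$. The quotient of the two products in~\eqref{eq:identity} is
$1+2t^2/(1+4t)$. The coefficient $2$ counts the failed shifts $24\mapsto14$ and $24\mapsto23$.
\end{example}

\begin{remark}
Since $x\mapsto\log(1+tx)$ is concave, the inequality in Theorem~\ref{thm:det} would follow from
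the majorization conjectured by Duval and Reiner. For graphs it therefore follows from Bai's
theorem~\cite{Bai}. Theorem~\ref{thm:det} shows that this consequence remains true for $k\ge2$,
where the majorization itself is false.
\end{remark}

\section{The second largest up-Laplacian eigenvalue}\label{sec:second}

Here $K$ need not be pure. The \emph{upper degree} of a ridge is the number of facets containing
it, and $d_1(K)\ge d_2(K)\ge\cdots$ are these degrees in order.

Let $\sigma\cup\{v_1\},\dots,\sigma\cup\{v_d\}$ be distinct facets through a ridge $\sigma$, and
put $u=e_{v_1}+\dots+e_{v_d}$. Adapting the terminology of~\cite{Gupta}, we call
$x=u\wedge e_\sigma$ a \emph{fan vector of size $d$}. Its coordinates are $\pm1$ on these $d$
facets and $0$ elsewhere. We call it \emph{full} if every facet through $\sigma$ is used. From
$\partial(e_v\wedge e_\sigma)=e_\sigma-e_v\wedge\partial e_\sigma$ we get
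\begin{equation}\label{eq:fan}
  \partial x=d\,e_\sigma-u\wedge\partial e_\sigma,
  \qquad
  x^{\T}Mx=\|\partial x\|^2=d^2+dk .
\end{equation}

The next lemma records a cancellation that Gupta observed in his study of the largest
eigenvalue~\cite[Section~4]{Gupta}. Our point is that it also settles the second.

\begin{lemma}\label{lem:fan}
If $y$ is a full fan vector of size $d$, then every coordinate of $My-(d+k-1)y$ lies in
$\{0,1,-1\}$.
\end{lemma}

\begin{proof}
Let $y=u\wedge e_\tau$. Write $\ones=p+u+w$, where $p$ is the indicator vector of $\tau$ and $w$
is that of the vertices $v\notin\tau$ for which $\tau\cup\{v\}$ is a nonfacet. Since
$p\wedge e_\tau=0$ and $p\wedge\partial e_\tau=k\,e_\tau$, formula~\eqref{eq:fan} gives
\[
  \ones\wedge\partial y-(d+k-1)y=y+d\,w\wedge e_\tau+u\wedge w\wedge\partial e_\tau .
\]
By~\eqref{eq:M}, the vector in the statement consists of the facet coordinates of the right side.
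The middle term is supported on nonfacets. The last term has coordinates in $\{0,1,-1\}$, because
its three factors do and they involve disjoint sets of vertices. It is supported on sets that do
not contain $\tau$, so its support is disjoint from that of $y$.
\end{proof}

\begin{theorem}[Gupta~\cite{Gupta}]\label{thm:second}
Every finite complex $K$ of dimension $k\ge1$ with at least two facets satisfies
\[
  \lambda_2\bigl(\Lup_{k-1}(K)\bigr)\ \ge\ d_2(K)+k-1 .
\]
\end{theorem}

\begin{proof}
Put $d=d_2(K)\ge1$ and $A=M-(d+k-1)I$. Let $y$ be the full fan vector of a ridge $\tau$ of upper
degree $d$. There is a fan vector $x$ of size $d$ with a different support. If $d=1$, use any
other facet. If $d\ge2$, use any $d$ facets through a second ridge of upper degree at least $d$;
two distinct ridges lie in at most one common facet. Thus $x$ and $y$ are linearly independent.

By~\eqref{eq:fan}, $x^{\T}Ax=y^{\T}Ay=d$. Since $x$ has $d$ nonzero coordinates, all equal to
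$\pm1$, Lemma~\ref{lem:fan} gives $|x^{\T}Ay|\le d$. Hence, for all real $\alpha$ and $\beta$,
\[
  (\alpha x+\beta y)^{\T}A(\alpha x+\beta y)\ \ge\ d\,\bigl(|\alpha|-|\beta|\bigr)^2\ \ge\ 0 .
\]
By the Courant--Fischer theorem, $M$ has two eigenvalues that are at least $d+k-1$. They are
positive, so they are also eigenvalues of $\Lup_{k-1}(K)$.
\end{proof}

\end{document}
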